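\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\OO{\mathcal O}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\SB{SB}

\begin{document}
\title{\large\bfseries Fat points, volumes, and stable base loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper concerns the asymptotic form of the interpolation problem: how many
sections of a large multiple of a line bundle vanish to proportionally large
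orders at finitely many given points? The answer is the volume
$$
  \vol(D)=\limsup_k\frac{h^0(X,kD)}{k^n/n!}
$$
of a divisor $D$ on the blow-up $X$, where $n=\dim X$. We work over $\C$.

On surfaces the shape of the answer is known, wherever the points lie. Bauer,
K\"uronya and Szemberg \cite{BKS} proved that every smooth projective surface
has a \emph{chamber decomposition}. By this we mean that each big class has a
neighborhood covered by finitely many rational polyhedral cones, with the
volume polynomial on each cone and the stable base locus constant in its
interior. They also showed that this can fail in higher dimension.

The classical counterexamples are built for the purpose. Those of Cutkosky
\cite{Cut} and of \cite{BKS}, Nakayama's divisor without birational Zariski
decomposition \cite{Nak}, and the transcendental volume of K\"uronya, Lozovanu
and Maclean \cite{KLM} live on projective bundles over abelian surfaces.
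Cutkosky, Ein and Lazarsfeld \cite{CEL} use a space curve on a special $K3$
surface. One might hope that the surface picture survives at least for the
direct analogues of del Pezzo surfaces, the blow-ups of projective space at
points. We show that it does not. For general points of $\PP^3$ we find the
exact threshold.

\begin{thmA}
The blow-up of $\PP^3$ at $r$ very general points has a chamber decomposition
if and only if $r\le8$. For $r\ge9$ its big cone is not even a countable union
of sets on which the volume is polynomial.
\end{thmA}

The failure is explicit. On a three-dimensional space of classes the stable
base locus jumps along a quadric cone, and beyond that cone the volume involves
a square root. For example,
$$
  \vol\bigl(13H-7E_1-7E_2-6(E_3+\dots+E_8)-5E_9\bigr)=46+32\sqrt2 .
$$

If the points may lie on a subvariety, much more happens, and it happens on
every variety.

\begin{thmB}
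Let $M$ be any smooth projective variety of dimension $n\ge3$. There is a
blow-up $X$ of $M$ at finitely many distinct points with the following
properties.
\begin{itemize}
\item[(i)] The big cone of $X$ is not a countable union of sets on which the
volume is polynomial.
\item[(ii)] If $n\ge4$, then $X$ carries a big line bundle whose volume is a
transcendental number and which has no Zariski decomposition on any birational
model, even with real coefficients.
\end{itemize}
\end{thmB}

In particular, the asymptotic Hilbert function of a fat point scheme in $\PP^4$
can take transcendental values at rational arguments.

Both theorems rest on curved arcs in the boundary of the nef cone of a
blown-up surface. Here we build on recent work on Nagata's conjecture. Laface
and Ugaglia \cite{LU1} found irrational Seshadri constants using dihedral
orbits. OpenAI \cite{O1,O2} proved Nagata's conjecture, and its analogue on any
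polarized surface for many points of equal multiplicity; see also
\cite{Bru,LU2,Tev}. The closest result to Theorem~A is \cite[Theorem 3]{LU2}:
the \emph{nef} cone of the same threefolds is polyhedral exactly for $r\le8$.
The role of the quadric through nine points goes back to \cite{LU0}.

For nine equal multiplicities these results give an irrational ray, on both
sides of which the volume is still a polynomial. We need a continuous family
of rays with unequal multiplicities. We obtain it by combining Dumnicki's
cutting method \cite{Dum} with polygons that can be deformed around a fixed
curve, and, for Theorem~B, with the degenerations of OpenAI as presented in
\cite{LU2}. The passage from a round cone to an integral follows the idea of
\cite{Cut,KLM,Nak}. Our formulas hold on three-dimensional spaces of classes.
We do not determine the whole volume function, and we do not settle the
Segre--Harbourne--Gimigliano--Hirschowitz conjecture.

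Section 1 constructs the arcs. Section 2 treats base loci and volumes for
general points of $\PP^3$ and proves Theorem~A. Section 3 gives an integral
formula for the volume and derives Theorem~B from it. Section 4 collects, with
proofs, the known degeneration lemmas that we use.

\section{Nef classes of square zero}

We consider Laurent polynomials in two variables $z,y$. The monomial $z^iy^j$
corresponds to the point $(i,j)\in\R^2$.

\begin{definition}
A convex polygon $\Delta\subset\R^2$ is \emph{exhausted} by positive real
weights $m_1,\dots,m_r$ if the following holds. For every $\lambda>0$ and every
translate $\Delta'$ of $\lambda\Delta$, there are distinct points
$p_1,\dots,p_r\in(\C^*)^2$ such that no nonzero Laurent polynomial with
exponents in $\Delta'$ has multiplicity $>\lambda m_i$ at every $p_i$.
\end{definition}

The condition on the points is the injectivity of a jet map, so it then holds
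for general points. The notion is invariant under translations, under
$GL_2(\Z)$, and under scaling $\Delta$ and the weights by a common factor.

\begin{lemma}\label{inscribed}
Let $\Delta$ be a convex polygon of area $r/2$. Suppose that there is an
irreducible Laurent polynomial $\Gamma$ such that a translate of its Newton
polygon lies in $\Delta$ and meets every side of $\Delta$. Then $\Delta$ is
exhausted by $r$ weights equal to $1$.
\end{lemma}

\begin{proof}
After a translation, $\Delta$ is defined by inequalities
$\langle v_k,\cdot\rangle\le c_k$, one for each side, with $c_k>0$. Take $r$
smooth points $p_i$ of the curve $\Gamma=0$ in the torus. Let $F\ne0$ have its
exponents in a translate of $\lambda\Delta$, and write $F=\Gamma^tG$ with $G$
prime to $\Gamma$.

Support functions of Newton polygons add under multiplication. Hence a
translate of the Newton polygon of $G$ satisfies
$\langle v_k,\cdot\rangle\le(\lambda-t)c_k$ for all $k$. Since a positive
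combination of the $v_k$ vanishes, we have $t\le\lambda$, and that translate
lies in $(\lambda-t)\Delta$. By Bernstein's theorem and the monotonicity of
mixed areas, $G$ and $\Gamma$ have at most $(\lambda-t)r$ common zeros in the
torus, counted with multiplicity. Therefore
$$
  \sum_i\mult_{p_i}F\le tr+(\lambda-t)r=\lambda r,
$$
and the multiplicities cannot all exceed $\lambda$.
\end{proof}

We use two instances.
\begin{itemize}
\item[(T1)] \emph{A triangle of horizontal width $rm$ and area $rm^2/2$ is
exhausted by $r$ weights $m$.} The vertical chord through the vertex with
middle abscissa has length $m$ and meets all three sides. Scale by $1/m$ and
take $\Gamma=1-y$.
\item[(T2)] \emph{A trapezoid with two horizontal sides, a vertical side of
length $2m$, and area $2m^2$ is exhausted by four weights $m$.} After scaling
and possibly reflecting, the vertical side joins $(0,0)$ to $(0,2)$, and the
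opposite side passes through $(1,1)$. Take $\Gamma=1+zy+y^2$. One horizontal
side may shrink to a point.
\end{itemize}
In (T2) the slope of the fourth side is a free real parameter. This is an
elementary counterpart of the dihedral configurations of \cite{LU1}, and it
produces our first arc.

\begin{proposition}\label{nine}
Let $S$ be the blow-up of $\PP^1\times\PP^1$ at nine very general points, with
rulings $f_1,f_2$ and exceptional curves $e_1,\dots,e_9$. Put
$$
  A_S=2f_1+2f_2-e_1-\dots-e_8,\qquad B_S=f_1+f_2-e_1-e_2 .
$$
For all real $x\ge u>0$ the class $xA_S+uB_S-2\sqrt{xu}\,e_9$ is nef and has
square zero.
\end{proposition}

\begin{proof}
We have $A_S^2=B_S^2=0$ and $A_S\cdot B_S=2$, which gives the square. The
elementary transformations at the first two points present $S$ again as a
blow-up at nine very general points. They act on classes by the reflection in
$f_2-e_1-e_2$, which fixes $A_S$ and $e_9$ and exchanges $B_S$ with $f_1$. So it
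suffices to treat
$$
  P=xA_S+uf_1-\mu e_9,\qquad\mu=2\sqrt{xu}.
$$
Note that $2u\le\mu\le x+u\le2x$. The rectangle $[0,2x+u]\times[0,2x]$ therefore
contains the triangle with vertices
$$
  (x-\mu/2,\,0),\qquad(x-\mu/2+2u,\,0),\qquad(x+\mu/2,\,2x).
$$
This triangle has horizontal width $\mu$ and area $2xu=\mu^2/2$, so by (T1) it
is exhausted by the single weight $\mu$. To its left is a trapezoid with bases
$x\mp\mu/2$. To its right is a trapezoid with bases $x\pm(\mu/2-u)$. By (T2)
each is exhausted by four weights $x$. Two applications of Lemma~\ref{cut} show
that the rectangle is exhausted by eight weights $x$ and one weight $\mu$.

If $P$ were big, so would be a rational class with slightly smaller bidegree
and slightly larger multiplicities. A section of a multiple of that class would
contradict the statement just proved. Only countably many integral classes
occur here, so one very general choice of points serves for all $x,u$. Thus $P$
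is not big, and it is nef by Lemma~\ref{nefbig}.
\end{proof}

To obtain arcs on arbitrary surfaces we need triangles with real side lengths.
Let $\Delta(\ell_1,\ell_2)$ be the triangle with vertices $(0,0)$,
$(\ell_1,0)$, $(0,\ell_2)$. The next lemma adapts the reshaping argument
explained in \cite[Section 1.5]{LU2}.

\begin{lemma}\label{triangle}
If $rw^2=\ell_1\ell_2$ and $w\le c:=\min(\ell_1/3,\ell_2/2)$, then
$\Delta(\ell_1,\ell_2)$ is exhausted by $r$ weights $w$.
\end{lemma}

\begin{proof}
Put $\Theta=\ell_1\ell_2$. Choose an integer $k\ge1$ and $\alpha\in(0,c]$ with
$kc-\alpha=\Theta/w-\Theta/c$. Put $\beta=\Theta/c-\alpha$, which is positive
because $\Theta\ge6c^2$.

By Lemma~\ref{nodal} it suffices to exhaust the quadrilateral with vertices
$(0,0)$, $(\alpha,0)$, $(c,c)$, $(0,\beta)$. It is convex since $\alpha\le c$.
Apply $(i,j)\mapsto(i-j,j)$ and then Lemma~\ref{compress}. We are reduced to the
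triangle with vertices $(-\beta,0)$, $(\alpha,0)$, $(0,c)$. Its image under
$(i,j)\mapsto(i+kj,j)$ has horizontal width $\beta+kc=\Theta/w=rw$ and area
$\Theta/2$. Now (T1) applies.
\end{proof}

\begin{proposition}\label{two}
Let $H$ be a very ample divisor on a smooth projective surface $Z$, put
$\delta=H^2$, and let $r$ be sufficiently large. Blow up $2r$ very general
points, and let $e$ and $e'$ be the sums of the first $r$ and the last $r$
exceptional curves. Let $P=dH-ae-be'$ with $d,a,b>0$ and $1/2\le a/b\le2$.
\begin{itemize}
\item[(i)] If $P^2<0$ and $d,a,b$ are integers, then $h^0(P)=0$.
\item[(ii)] If $P^2\ge0$, then $P$ is nef.
\end{itemize}
\end{proposition}

\begin{proof}
Take a smooth curve $C\in|H|$ and local coordinates $z,y$ at a point of $C$,
with $C=\{y=0\}$. If a section of $dH$ vanishes to order exactly $j$ along $C$,
then its leading coefficient is a nonzero section of a line bundle of degree
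$(d-j)\delta$ on $C$. So its least exponent, for the lexicographic order
comparing powers of $y$ first, lies in $d\Delta(\delta,1)$.

Let $(a_1,b_1)$ be the positive multiple of $(a,b)$ with
$r(a_1^2+b_1^2)=\delta$. Cut $\Delta(\delta,1)$ along the segment from $(0,1)$
to $(ra_1^2,0)$. One part is $\Delta(ra_1^2,1)$. Lemma~\ref{compress}, applied
horizontally, reduces the other to $\Delta(rb_1^2,1)$. Both $a_1$ and $b_1$ lie
between $\sqrt{\delta/(5r)}$ and $2\sqrt{\delta/(5r)}$, so Lemma~\ref{triangle}
applies to both triangles once $r$ is large in terms of $\delta$. By
Lemma~\ref{cut}, $\Delta(\delta,1)$ is exhausted by $r$ weights $a_1$ and $r$
weights $b_1$.

If $P^2<0$, then $a>da_1$ and $b>db_1$, and (i) follows from
Lemma~\ref{initial}. If $P^2=0$, then $P$ is a limit of rational classes to
whose multiples (i) applies. So $P$ is not big, and it is nef by
Lemma~\ref{nefbig}. Adding multiples of $H$ gives (ii).
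\end{proof}

\section{Base loci for general points of three-space}

Let $X$ be the blow-up of $\PP^3$ at nine very general points $p_1,\dots,p_9$,
with hyperplane class $H$ and exceptional divisors $E_i$. Put
$$
  A=2H-E_1-\dots-E_8,\qquad B=H-E_1-E_2 .
$$
The divisor $A$ is nef. Indeed, it moves in a pencil whose base locus is an
irreducible elliptic quartic, on which $A$ has degree zero. The nine points lie
on a unique quadric, which is smooth, and they are very general on it. Its
proper transform $Q\sim A-E_9$ is therefore the surface of
Proposition~\ref{nine}, and $A,B$ restrict to $A_S,B_S$.

\begin{theorem}\label{threefold}
Let $D=xA+uB-mE_9$ with $x\ge u>0$ and $x>m>0$, and put $w=u+x-m$. Then
$$
  \vol(D)=\begin{cases}
    6x^2u-m^3&\text{if }m^2\le4xu,\\[2pt]
    6uw^2+12u^2w-2u^3+16(uw)^{3/2}&\text{if }m^2\ge4xu.
  \end{cases}
$$
For rational $D$, the stable base locus $\SB(D)$ contains $Q$ if $m^2>4xu$, and
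does not contain $Q$ if $m^2<4xu$.
\end{theorem}

\begin{proof}
By continuity of the volume we may assume that $D$ is rational.

We first remove the line through $p_1$ and $p_2$. Its proper transform is
disjoint from $Q$. Let $X'$ be the blow-up of $X$ along it, with exceptional
divisor $G$. The divisor $B'=B-G$ moves in a base point free pencil. A form of
degree $k(2x+u)$ with multiplicity $k(x+u)$ at $p_1$ and $p_2$ has multiplicity
at least $ku$ along the line. So the multiples of $D$ have the same sections as
those of
$$
  D'=xA+uB'-mE_9 .
$$
On $X'$ we have $A^3=0$, $A^2B'=2$ and $B'^2=0$, and both $A$ and $B'$ are
trivial on $E_9$. Hence $D'^3=6x^2u-m^3$.

Suppose that $m^2\le4xu$. Since $D'=mQ+(x-m)A+uB'$, any curve of negative degree
lies in $Q$. But $D'|_Q$ lies on the segment between the nef class
$xA_S+uB_S$ and the class of Proposition~\ref{nine}. So $D'$ is nef and
$\vol(D)=D'^3$, which is positive. If $m^2<4xu$, then $D'^2\cdot Q>0$. By
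Nakamaye's theorem \cite[Theorem 10.3.5]{PAG}, the stable base locus of a nef
and big divisor lies in its null locus, so it does not contain $Q$.

Suppose now that $m^2>4xu$. Let $\mu=2u+2\sqrt{uw}$ be the positive root of
$\mu^2=4u(x-m+\mu)$. Then $4u<\mu<m$. Put $t_0=m-\mu$ and
$$
  P=D'-t_0Q=\frac{\mu^2}{4u}\,A+uB'-\mu E_9 .
$$
The preceding argument, which also applies to real classes, shows that $P$ is
nef. Moreover $P^2\cdot Q=0$. For $0\le t<t_0$ we have
$$
  (D'-tQ)\cdot P\cdot Q=(t_0-t)\,P\cdot Q^2=(t_0-t)(2u-\mu)<0 .
$$
So no multiple of $D'-tQ$ has a nonzero section on $Q$, and every section of
$kD'$ vanishes along $Q$ to order at least $kt_0$. Thus $Q\subset\SB(D)$ and
$$
  \vol(D)=\vol(P)=P^3=\frac{3\mu^4}{8u}-\mu^3 .
$$
Substituting the value of $\mu$ gives the formula.
\end{proof}

The example in the introduction is the case $(x,u,m)=(6,1,5)$.

\begin{proof}[Proof of Theorem A]
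Let $r\ge9$. Pulling back preserves volumes, so the second formula of
Theorem~\ref{threefold} holds on a nonempty open set of big classes in a
three-dimensional subspace. It is a polynomial on no nonempty open subset. By
Baire's theorem, countably many polynomials cannot account for all its values.

Let $r\le8$, and let $X$ now denote this blow-up. Then $-K_X$ is nef, and the
claim is a standard consequence of finite generation. Given a big class, choose
big $\Q$-divisors $D_1,\dots,D_{r+1}$ spanning a simplicial cone that contains
it in its interior. Write $D_i\sim_\Q A_i+N_i$ with $A_i$ ample and $N_i$
effective. For small rational $\varepsilon>0$ we have
$$
  \varepsilon D_i\sim_\Q K_X+(\varepsilon A_i-K_X)+\varepsilon N_i ,
$$
where $\varepsilon A_i-K_X$ is ample and $(X,\varepsilon N_i)$ is klt. By
\cite[Corollary 1.1.9]{BCHM}, the multigraded section ring of suitable multiples
of such adjoint divisors is finitely generated.

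By \cite[Proposition 4.7]{ELMNP}, our cone then has a finite rational simplicial
subdivision with the following property. On each subcone, the base ideal of a
sufficiently divisible divisor is, up to integral closure, the corresponding
product of powers of the base ideals of fixed multiples of the generators. On a
common log resolution of these finitely many ideals, the free part is therefore
a linear function of the divisor on each subcone. The volume is its cube. In the
interior of a subcone, the stable base locus is the union of those of the
generators.
\end{proof}

\section{Volumes on blow-ups of an arbitrary variety}

\subsection{An integral formula}

Let $M$ be smooth and projective of dimension $n\ge3$, with a very ample divisor
$H$. Put $c=n-2$, $k_1=1$ and $k_2=\dots=k_c=2$. General members of the systems
$|k_iH|$ meet transversally in a smooth connected surface. Let $\delta$ be its
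degree. Fix $r>2\delta$ large enough for Proposition~\ref{two}, and let $X$ be
the blow-up of $M$ at $2r$ very general points of this surface.

Let $E$ and $E'$ be the sums of the first $r$ and the last $r$ exceptional
divisors. The proper transforms $Y_i\sim k_iH-E-E'$ of the hypersurfaces meet
transversally in the blown-up surface, which we call $Z$. On the space $V$ of
classes $D=dH-aE-bE'$ consider the quadratic form
$$
  q(D)=D^2\cdot Z=\delta d^2-r(a^2+b^2).
$$
It vanishes at $D_0=H-a_0(E+E')$, where $a_0=\sqrt{\delta/(2r)}<1/2$.

\begin{lemma}\label{U}
There is a convex neighborhood $U\subset V$ of $D_0$, consisting of big classes,
such that for $D\in U$:
\begin{itemize}
\item[(i)] if $q(D)\ge0$, then $D$ is nef;
\item[(ii)] if $q(D)<0$, then no integral multiple of $D$ has a nonzero section
on $Z$;
\item[(iii)] the derivative of $q$ at $D$ in each direction $-Y_i$ is positive.
\end{itemize}
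\end{lemma}

\begin{proof}
Near $D_0$ we have $a,b>0$ and $d>2\max(a,b)$. So $D-\max(a,b)Y_i$ is a positive
multiple of $H$ plus an effective exceptional divisor. It follows that $D$ is
big, and that it is nonnegative on every curve lying neither in $Z$ nor in an
exceptional divisor. It is positive on curves in the exceptional divisors. Now
(i) and (ii) follow from Proposition~\ref{two}. At $D_0$ the derivative in (iii)
equals $4ra_0-2\delta k_i$, which is positive since $r>2\delta$.
\end{proof}

For $t\in\R^c$ write $D_t=D-\sum t_iY_i$. Choose a small rational $T>0$, and
then a small neighborhood $U'$ of $D_0$, so that for all $D\in U'$
$$
  D_t\in U\ \text{ for } t\in[0,T]^c,\qquad q(D-TY_i)>0\ \text{ for all } i.
$$
Put $R(D)=\{t\in[0,T]^c : q(D_t)<0\}$. By (iii), this subset of the cube is
stable under decreasing coordinates.

\begin{theorem}\label{formula}
For $D\in U'$ one has
$$
  \vol(D)=D^n-\frac{n!}{2}\int_{R(D)}q(D_t)\,dt .
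$$
\end{theorem}

\begin{proof}
Both sides are continuous, so let $D$ be rational. Let $k$ run through the
positive integers for which $kD$ and $kT$ are integral. Let $y_i$ be a local
equation of $Y_i$, put $\Lambda=\{0,\dots,kT-1\}^c$, and define the ideal sheaves
$$
  J=(y_1^{kT},\dots,y_c^{kT}),\qquad
  I=J+\bigl(y^\nu:\nu\in\Lambda,\ \nu/k\notin R(D)\bigr).
$$
Filtering by monomials, $\OO_X(kD)\otimes\OO_X/I$ is an iterated extension of
the sheaves $\OO_Z(kD_{\nu/k})$ with $\nu\in\Lambda$ and $\nu/k\in R(D)$. By
Lemma~\ref{U}(ii) these have no sections. Hence
\begin{equation}\label{inI}
  H^0(X,kD)=H^0(X,\OO_X(kD)\otimes I).
\end{equation}

We claim that $h^p(\OO_X(kD)\otimes I)=O(k^{n-1})$ for $p>0$. The Koszul complex
resolves $\OO_X(kD)\otimes J$ by sums of the line bundles
$k(D-T\sum_{i\in\Sigma}Y_i)$, with $\emptyset\ne\Sigma\subset\{1,\dots,c\}$. By
Lemma~\ref{U} these are multiples of finitely many nef classes. Their higher
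cohomology is $O(k^{n-1})$ by \cite[Theorem 1.4.40]{PAG}, and hence so is that
of $\OO_X(kD)\otimes J$.

The sheaf $\OO_X(kD)\otimes I/J$ is an iterated extension of $O(k^c)$ nef line
bundles $L$ on $Z$, each of degree $O(k)$. Fix a smooth very ample curve
$C\subset Z$ with $C-K_Z$ ample. By Kodaira vanishing $L+C$ has no higher
cohomology, so
$$
  h^p(Z,L)\le h^{p-1}(C,(L+C)|_C)=O(k)\qquad(p>0),
$$
uniformly in $L$. Since $c+1=n-1$, the claim follows.

By \eqref{inI} and Riemann--Roch we now get
\begin{align*}
  h^0(X,kD)&=\chi(X,kD)-\sum_{\nu/k\in R(D)}\chi(Z,kD_{\nu/k})+O(k^{n-1})\\
  &=\frac{k^n}{n!}D^n-\frac{k^2}{2}\sum_{\nu/k\in R(D)}q(D_{\nu/k})+O(k^{n-1}).
\end{align*}
The last sum, divided by $k^c$, is a Riemann sum for the integral.
\end{proof}

\subsection{Transcendental volumes}

Let $W=\{D\in U': q(D)<0,\ a>b\}$. The hypersurfaces $q=0$ and $a=b$ cross
transversally at $D_0$. So we may take $U'$ arbitrarily small and such that $W$
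is connected.

\begin{proposition}\label{trans}
If $U'$ is small enough, then the volume is a polynomial on no nonempty open
subset of $W$. If $n\ge4$, then $\vol(D)$ is transcendental for every rational
$D\in W$.
\end{proposition}

\begin{proof}
Let first $n=3$, and put $\gamma=-q(Y_1)=2r-\delta>0$. Completing the square,
$$
  q(D-tY_1)=p(D)-\gamma\,(t-l(D))^2,
$$
with $l$ a linear form and $p$ a quadratic form of rank two. The interval
$R(D)$ ends at $t=l-\sqrt{p/\gamma}$. By Theorem~\ref{formula}, the volume is a
polynomial plus $2\gamma^{-1/2}p^{3/2}$. Since $p$ is not a square, this is a
polynomial on no open set.

Let $n\ge4$. The function $q(D_t)$ depends only on $\sigma=t_1$ and
$\tau=t_2+\dots+t_c$. Put $m=(a+b)/2$ and $\theta=r(a-b)^2/2>0$, and introduce
the affine coordinates
$$
  \xi,\eta=\sqrt\delta\,(d-\sigma-2\tau)\pm\sqrt{2r}\,(m-\sigma-\tau).
$$
Then $q(D_t)=\xi\eta-\theta$, and $\tau$ equals $d-m$ plus a fixed linear form in
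$\xi,\eta$. The image $R'$ of $R(D)$ in the $(\sigma,\tau)$-plane is bounded by
two segments on the axes and an arc of the hyperbola $\xi\eta=\theta$. On $R'$
we have $\xi>0$ and $\tau<T$. Thus
$$
  \int_{R(D)}q(D_t)\,dt
  =\frac1{(n-4)!}\iint_{R'}(\xi\eta-\theta)\,\tau^{n-4}\,d\sigma\,d\tau .
$$
Write the last integrand as $\sum p_{ij}\xi^i\eta^j$. By Stokes' theorem, the
integral is a nonzero algebraic constant times the integral of
$$
  \omega=\sum_{i,j}\frac{p_{ij}}{j+1}\,\xi^i\eta^{j+1}\,d\xi
$$
over the boundary of $R'$. On the two segments $\omega$ is a polynomial form. On
the arc, where $\eta=\theta/\xi$, it is a Laurent polynomial form with residue
$$
  \kappa=\sum_j\frac{p_{jj}\,\theta^{j+1}}{j+1}
        =-\tfrac12(d-m)^{n-4}\theta^2+O(\theta^3).
$$
Since $d-m>1/2$ and $\theta=0$ at $D_0$, we have $\kappa\ne0$ on $W$ when $U'$ is
small. We obtain
$$
  \vol(D)=\phi(D)+\psi(D)\log\chi(D).
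$$
Here $\psi$ is a nonzero algebraic constant times $\kappa$, and $\chi$ is the
ratio of the values of $\xi$ at the two ends of the arc. The functions
$\phi,\psi,\chi$ are analytic on $W$, are algebraic over $\Q(d,a,b)$, and take
algebraic values at rational classes.

The ends of the arc are distinct points of the hyperbola, so $\chi\ne1$. By the
Hermite--Lindemann theorem, $\vol(D)$ is transcendental for rational $D\in W$.
Finally, $\chi\to1$ as $D\to D_0$, so $\chi$ is not constant. The logarithm of a
nonconstant algebraic function is not algebraic. Hence the volume is not even an
algebraic function on any nonempty open subset of $W$.
\end{proof}

\subsection{Zariski decompositions}

A \emph{Zariski decomposition} of a big $\Q$-divisor $D$ on a smooth projective
birational model $\pi:\widehat X\to X$ is an equality $\pi^*D=P+N$ of
$\R$-divisors, with $P$ nef and $N$ effective, such that
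$H^0(\lfloor kP\rfloor)=H^0(k\pi^*D)$ for all sufficiently divisible $k$.

\begin{proposition}\label{nozariski}
If $n\ge4$, then no rational $D\in W$ has a Zariski decomposition on any model.
\end{proposition}

\begin{proof}
For positive rational numbers $g,h$, let $v_{g,h}$ be the monomial valuation
along $Z$ that gives weight $g$ to $y_1$ and weight $h$ to $y_2,\dots,y_c$. Write
$v(\|D\|)$ for the asymptotic order of vanishing of $D$ along a divisorial
valuation $v$. It is zero for nef and big classes \cite{ELMNP}. We claim that
$$
  v_{g,h}(\|D\|)=\min\{g\sigma+h\tau:\ t\in[0,T]^c,\ q(D_t)\ge0\}.
$$
The inequality $\ge$ follows from \eqref{inI}. The inequality $\le$ holds because
$D=D_t+\sum t_iY_i$, and $D_t$ is nef and big when $q(D_t)\ge0$.

The region $\{\xi\eta\ge\theta,\ \xi>0\}$ is strictly convex. By
Lemma~\ref{U}(iii), its inner normals along our arc have positive coordinates in
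the $(\sigma,\tau)$-plane. So the minimum is not a piecewise linear function of
$(g,h)$.

On the other hand, a Zariski decomposition would give
$v_{g,h}(\|D\|)=v_{g,h}(N)$. The divisor $N$ is a real linear combination of
divisors on $\widehat X$ cut out by ideal sheaves of $X$. The value of $v_{g,h}$
on an ideal sheaf is the minimum of finitely many linear forms in $(g,h)$. So
$v_{g,h}(N)$ is piecewise linear, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (i) follows from Proposition~\ref{trans} and Baire's theorem. For (ii),
take an integral multiple of a rational class in $W$, and apply
Propositions~\ref{trans} and~\ref{nozariski}.
\end{proof}

\section{Auxiliary results}

The lemmas of this section are known in closely related forms. The first is
Dumnicki's cutting method \cite{Dum}. The next three come from OpenAI's work on
Seshadri constants, and we follow the account in \cite[Sections 1.4, 1.5]{LU2}.

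\begin{lemma}\label{cut}
Suppose that a line cuts a convex polygon $\Delta$ into polygons $\Delta_1$ and
$\Delta_2$, each exhausted by a list of weights. Then $\Delta$ is exhausted by
the two lists together.
\end{lemma}

\begin{proof}
Fix a translate of $\lambda\Delta$. Let $S_1$ be the set of its lattice points in
the closed first part, and $S_2$ the set of the remaining ones. There are
$0\ne v\in\Z^2$ and $b\in\Z$ with $\langle v,\cdot\rangle<b$ on $S_1$ and
$\langle v,\cdot\rangle>b$ on $S_2$. Let $p_i$ and $p'_j$ be points that work for
the two parts.

If no configuration works for the whole, then the maximal minors of the jet map
vanish identically. So over $\C((s))$ there is a nonzero Laurent polynomial $F$,
with coefficients $c_u$ for $u\in S_1\cup S_2$, that has the forbidden
multiplicities at the points $p_i$ and at the torus translates $s^{-v}p'_j$. Put
$$
  \alpha=\min_u\ord c_u,\qquad\beta=\min_u(\ord c_u-\langle v,u\rangle+b).
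$$
If $\alpha\le\beta$, then the first minimum is attained only in $S_1$. The
reduction of $s^{-\alpha}F$ modulo $s$ then contradicts the choice of the $p_i$.
If $\beta<\alpha$, then the second minimum is attained only in $S_2$. The
reduction of $s^{b-\beta}F(s^{-v}\,\cdot\,)$ then contradicts the choice of the
$p'_j$.
\end{proof}

\begin{lemma}\label{initial}
Let $\mathcal V$ be a finite-dimensional space of convergent power series in two
variables. Let $\mathcal V_0$ be the span of the least monomials of its nonzero
elements, for some monomial order. Suppose that no nonzero element of
$\mathcal V_0$ has multiplicities at least $n_1,\dots,n_r$ at certain $r$
distinct points. Then the same holds for $\mathcal V$ at suitable points near
the origin.
\end{lemma}

\begin{proof}
Choose a basis of $\mathcal V$ with distinct least monomials. There are positive
weights $w_1,w_2$ for which these are the unique monomials of least weight
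\cite[Lemma 1.1]{LU2}. Substitute $(s^{w_1}z,s^{w_2}y)$ for $(z,y)$ and rescale
each basis element. As $s\to0$, the basis converges locally uniformly to the
monomial basis of $\mathcal V_0$. Injectivity of the jet map is an open
condition.
\end{proof}

\begin{lemma}\label{compress}
Let $f(i)$ be the length of the vertical chord of $\Delta$ over $i$, for $i$ in
the projection of $\Delta$. If the polygon $\{(i,j):0\le j\le f(i)\}$ is
exhausted by a list of weights, then so is $\Delta$.
\end{lemma}

\begin{proof}
In a translate of $\lambda\Delta$, the lattice points over an integer $i$ are
$(i,j_i),\dots,(i,j_i+d_i)$, where $d_i$ is at most the length of the chord.
Their monomials span the same space as the functions $z^iy^{j_i}(y-1)^j$ with
$0\le j\le d_i$. Substitute $1+sy$ for $y$ and divide by $s^j$. As $s\to0$ these
functions converge to $z^iy^j$, and we conclude by openness as before.
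\end{proof}

\begin{lemma}\label{nodal}
Let $c=\min(\ell_1/3,\ell_2/2)$, and let $\alpha,\beta>0$ satisfy
$\alpha+\beta=\ell_1\ell_2/c$. If the convex hull $K$ of $(0,0)$, $(\alpha,0)$,
$(c,c)$, $(0,\beta)$ is exhausted by a list of weights, then so is
$\Delta(\ell_1,\ell_2)$.
\end{lemma}

\begin{proof}
After multiplication by a monomial, it suffices to consider polynomials $F\ne0$
with exponents in $\lambda\Delta(\ell_1,\ell_2)$. The nodal cubic
$\Gamma=y^2-z^2(1+z)$ equals $\xi\eta$ in suitable analytic coordinates at the
origin. Order the monomials $\xi^i\eta^j$ by $i/\alpha+j/\beta$, breaking ties by
$j$. By Lemma~\ref{initial}, it is enough to show that the least exponent of $F$
lies in $\lambda K$.

Write $F=\Gamma^tG$ with $G$ prime to $\Gamma$. Comparing weighted degrees, $G$
has exponents in $s\Delta(\ell_1,\ell_2)$, where $s=\lambda-t/c\ge0$. Substitute
the parametrization $(v^2-1,\,v(v^2-1))$ of the cubic into $G$. This gives a
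nonzero polynomial in $v$ of degree at most
$s\max(2\ell_1,3\ell_2)=s(\alpha+\beta)$. Its orders at $v=\pm1$ are the orders of
$G$ along the two branches. So $G$ contains a monomial $\xi^i$ with
$i\le s\alpha$ or a monomial $\eta^j$ with $j\le s\beta$. Hence the least
exponent of $F$ lies in $(t,t)+s\Delta(\alpha,\beta)\subset\lambda K$.
\end{proof}

\begin{lemma}\label{nefbig}
Let $P$ be a real class on a smooth projective surface, with $P^2=0$ and
$P\cdot H>0$ for some nef and big $H$. If $P$ is not big, then it is nef.
\end{lemma}

\begin{proof}
By Riemann--Roch, $P$ is pseudoeffective. If the negative part $N$ of its Zariski
decomposition were nonzero, then the positive part would have square $-N^2>0$,
and $P$ would be big.
\end{proof}

\end{document}
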